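# Cutting Out Convex Polytopes: A Constant Factor in Every Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the problem of cutting a convex polytope $P$ out of a convex body $Q\subset\mathbb R^d$ by successive hyperplane cuts of minimum total area. The planar problem, posed by Overmars and Welzl in 1985, is well understood. In three dimensions, the best known polynomial-time approximation ratio is $O(\log n)$, where $n$ is the number of facets of $P$, and it requires $Q$ to be a ball.

We give a deterministic polynomial-time algorithm with a *constant* approximation ratio in every fixed dimension, when $Q$ is a ball or an arbitrary convex polytope. This answers two questions of Ahmed, Hasan and Islam (2011). The algorithm makes $4d$ preliminary cuts and then cuts once along each facet of $P$, in an order found by a multiscale covering procedure. The main ingredients are two lower bounds that hold for every cutting sequence and together determine the optimum up to a constant factor.

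## 1 Introduction

The *paper cutting problem* of Overmars and Welzl (1985) is a basic model of subtractive manufacturing. A convex polygon $P$ is drawn on a convex sheet $Q$. Each cut runs straight across the current sheet and avoids the interior of $P$, and the part not containing $P$ is discarded. The goal is to obtain $P$ with the least total cut length. Order matters, because early cuts shorten later ones. A line of work gave an $O(\log n)$-approximation (Dumitrescu, 2004), constant ratios (Daescu and Luo, 2006; Tan, 2005), and finally an approximation scheme (Bereg, Daescu and Jiang, 2009).

In this paper we consider solids. The target $P$ is a convex polytope, the stock $Q$ is a convex body, and a cut costs the area of the face it creates. Ahmed, Hasan and Islam (2011) introduced the three-dimensional problem and gave an $O(\log^2 n)$-approximation when $Q$ is a ball. They asked whether the better planar guarantees can be carried over, and named the planar dynamic program as the main obstacle. They also asked for an approximation algorithm when $Q$ is a convex polyhedron. For a ball, Tan and Wu (2013) obtained ratio $O(\log n)$ in polynomial time and a constant ratio in exponential time. To our knowledge, the following questions have remained open.

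> *Can a convex polytope be cut out of a ball at a constant times the optimal cost, in polynomial time? Is the same possible for an arbitrary polyhedral stock?*

| Dimension | Stock | Ratio | Time | Reference |
|---|---|---|---|---|
| $2$ | polygon | $1+\varepsilon$ | polynomial | Bereg et al. (2009) |
| $3$ | ball | $O(\log^2 n)$ | polynomial | Ahmed et al. (2011) |
| $3$ | ball | $O(\log n)$ | polynomial | Tan and Wu (2013) |
| $3$ | ball | $O(1)$ | exponential | Tan and Wu (2013) |
| any fixed $d$ | ball or polytope | $O(1)$ | polynomial | Theorem 1.1 |

*Table 1: Approximation guarantees for cutting out a convex polytope.*

### 1.1 Our Contributions and Techniques

We answer both questions affirmatively.

**Theorem 1.1.** *Fix $d\ge2$. Let $P$ be a $d$-dimensional convex polytope with $n$ facets inside a convex body $Q\subset\mathbb R^d$, with no facet of $P$ contained in $\partial Q$. Algorithms 1 and 2 cut $P$ out of $Q$ with $n+4d$ cuts of total area at most $C_d\cdot\mathrm{OPT}$, where $C_d$ depends only on $d$. If $Q$ is a polytope or a ball and the input is rational, they run in deterministic polynomial time.*

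The benchmark $\mathrm{OPT}$ may use any number of cuts in any directions, and both bodies may be arbitrarily thin. We do not optimize $C_d$.

**Roughing with $4d$ cuts.** As in earlier work, we first cut the stock down to a box around $P$ and then carve. For a ball, the cheapest first cut is explicit. For a thin polyhedral stock it is unclear even that a few cuts suffice, since a long sequence of cheap cuts might reach $P$ more economically. We rule this out. For every interior point of a convex body we construct $d$ orthogonal hyperplanes through it, and prove that isolating the point costs at least a constant times the smallest of these $d$ sections (Proposition 3.4).

**Ordering the facets.** Surface area cannot certify a constant ratio for the second phase, since the optimum can exceed it by a logarithmic factor. We instead give each facet a *zone* at each precision $t$. The zone is the part of $P$ on which that facet describes $P$ up to error $t$. As $t$ grows, a facet is dropped once a larger zone reaches the middle of its own. We cut the facets in the reverse order of dropping, so that each one pays only for its last zone.

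**A matching lower bound.** We charge the last zones to the cuts of an arbitrary sequence. Zones lying on the fringe of a much larger zone are first absorbed into the others. The remaining zones through any fixed point grow geometrically with $t$. Consequently, the set of points that charge one cut $r$ times has volume exponentially small in $r$, relative to the size of that cut.

### 1.2 Related Work

**Cutting problems.** Overmars and Welzl (1985) solved the planar problem exactly when all cuts follow edges of $P$. Bhadury and Chandrasekaran (1996) gave a pseudo-polynomial approximation scheme for general cuts. Other tools have also been studied, including circular saws (Demaine, Demaine and Kaplan, 2001), hot wires (Jaromczyk and Kowaluk, 2003) and half-plane cuts (Robson, Spalding-Jamieson and Zheng, 2024). That work mainly asks which shapes can be cut out at all.

**Caps and coverings.** Our zones are the sections of a convex function familiar from Monge–Ampère theory. Lemma 4.3 is an elementary version of their engulfing property (see Gutiérrez and Huang, 2000) and of the corresponding property of caps (Ewald, Larman and Rogers, 1970; Bárány and Larman, 1988). At a single scale, our selection rule is Vitali's greedy rule. The bounding box in Section 3 follows Barequet and Har-Peled (2001). We prove the versions that we use.

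## 2 Preliminaries

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ depending only on $d$, and $a\asymp b$ if both $a\lesssim b$ and $b\lesssim a$. The $k$-dimensional Hausdorff measure is $\mathrm{vol}_k$, so $\mathrm{vol}_0$ counts points. We abbreviate $|X|=\mathrm{vol}_d(X)$ and $\mathrm{area}=\mathrm{vol}_{d-1}$. The Euclidean norm is $\|\cdot\|$, and $X|v^\perp$ is the orthogonal projection of $X$ along $v$. The polar of $K$ is $K^\circ=\{y:\langle y,x\rangle\le1\text{ for all }x\in K\}$.

### 2.1 The Cutting Problem

**Definition 2.1 (Cutting sequence).** A *cut* is a closed halfspace containing $P$. A finite sequence of cuts $H_1,H_2,\dots$ produces pieces $K_0=Q$ and $K_i=K_{i-1}\cap H_i$. The $i$-th cut has *face* $K_{i-1}\cap\partial H_i$, and its cost is the area of this face. The sequence is *complete* if its last piece is $P$. We let $\mathrm{OPT}$ be the infimum of the total cost over complete sequences.

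For every piece, kept or discarded, the part of its boundary inside $\operatorname{int}Q$ is covered by faces of cuts. By assumption, the relative interior of each facet of $P$ lies in $\operatorname{int}Q$. Hence
$$\mathrm{area}(\partial P)\le\mathrm{OPT}.\tag{1}$$
We place the origin at the centroid of $P$.

### 2.2 Geometric Tools for the Cost Analysis

**Definition 2.2 (Deep points and cores).** Let $X$ be a compact convex set, with centroid $c$ in its affine hull. A point $x$ is *$\theta$-deep* in $X$ if for every $s\in X$ there is $s'\in X$ with $x=\theta s+(1-\theta)s'$. The *core* of $X$ is $X^*=(c+X)/2$.

We use the following standard facts (Schneider, 2014; Federer, 1969, §3.2).

**Lemma 2.3.** *Let $X$ be a compact convex set of dimension at most $d$, with centroid $c$.*

* **(Centroid)** *We have $-(X-c)\subseteq d(X-c)$. Hence every point of $c+(1-\eta)(X-c)$ is $\frac{\eta}{d+1}$-deep, for $0<\eta\le1$. In particular, points of $X^*$ are $\theta_0$-deep, where $\theta_0=\frac1{2d+2}$.*
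* **(Depth)** *If $x$ is $\theta$-deep and $\varphi$ is affine and nonnegative on $X$, then $\max_X\varphi\le\varphi(x)/\theta$.*
* **(Cones)** *Let $X\subset\mathbb R^k$. If $X$ has width $w$ in direction $v$, then every section $B$ orthogonal to $v$ satisfies $w\,\mathrm{vol}_{k-1}(B)\le k\,\mathrm{vol}_k(X)$. If $X$ contains a segment of length $w$ parallel to $v$, then $w\,\mathrm{vol}_{k-1}(X|v^\perp)\le k\,\mathrm{vol}_k(X)$.*
* **(Monotonicity)** *The surface area of convex bodies is monotone under inclusion.*
* **(Coarea)** *Let $\Sigma$ be a Borel subset of a hyperplane or of the boundary of a convex body in $\mathbb R^m$. If $\pi$ is the orthogonal projection onto a subspace of dimension $m-k$, with $k\ge1$, then $\int\mathrm{vol}_{k-1}(\Sigma\cap\pi^{-1}z)\,dz\le\mathrm{vol}_{m-1}(\Sigma)$.*

## 3 Roughing: From the Stock to a Bounding Box

In this section we bring the stock down to the size of $P$. Let $\beta=2^d(d+1)$.

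**Theorem 3.1.** *Algorithm 1 makes $4d$ cuts of total cost $\lesssim\mathrm{OPT}$ and leaves a piece contained in $\beta P$.*

We first describe the algorithm. Section 3.1 proves the lower bound that it relies on, and Section 3.2 completes the analysis.

**Bounding box.** For $k=1,\dots,d$, let $v_k$ be a vertex of $P-P$ whose projection $e_k$ onto $\operatorname{span}(e_1,\dots,e_{k-1})^\perp$ is longest. Put
$$b_k=\|e_k\|,\qquad V_k=\operatorname{span}(e_k,\dots,e_d),\qquad\Omega=\sum_{k}[-e_k,e_k].$$
The width of $P$ is $b_k$ in direction $e_k$, and at most $b_k$ in every direction of $V_k$. Thus $P-P\subseteq\Omega$. Since $v_k-e_k\in\sum_{j<k}[-e_j,e_j]$, induction gives $e_k\in2^{k-1}(P-P)$. Together with $P-P\subseteq(d+1)P$, this yields
$$P\subseteq\Omega\subseteq\beta P.\tag{2}$$

**Definition 3.2 (Frame).** Let $K\subset\mathbb R^m$ be a convex body with $0\in\operatorname{int}K$, and let $E_0=\{0\}$. For $k=1,\dots,m$, let $u_k$ be the centroid of $K^\circ\cap E_{k-1}^\perp$. If this centroid is $0$, let $u_k$ be any nonzero vector of $E_{k-1}^\perp$ instead. Set
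$$E_k=\operatorname{span}(u_1,\dots,u_k),\qquad B_k=K\cap u_k^\perp,\qquad A(K)=\min_k\mathrm{vol}_{m-1}(B_k).$$

**Algorithm.** The algorithm works on a convex body $\widehat Q$ with $Q\subseteq\widehat Q\subseteq4dQ$. One may always take $\widehat Q=Q$. For a ball we use the polytope from Appendix A. The cuts are applied to $Q$, where they cost no more than in $\widehat Q$.

> **Algorithm 1: Roughing**
>
> Start with $K=\widehat Q$. For $k=1,\dots,d$:
>
> 1. Compute the frame of $K\cap V_k$ inside $V_k$. Let $u$ be a frame vector attaining $A_k:=A(K\cap V_k)$.
> 2. Cut $K$ with the supporting halfspaces of $P$ that have outer normals $u,-u,e_k,-e_k$, in this order.

### 3.1 Lower Bound for Isolating a Point

Call a convex subset of $K$ *$\kappa$-large in $K$* if it contains $(1-\kappa)c+\kappa K$ for some $c\in K$.

**Lemma 3.3.** *Let $L\subseteq K$ be convex bodies in $\mathbb R^k$, with $L$ being $\kappa$-large in $K$. Let $X\subseteq(\operatorname{int}K)\setminus L$ be nonempty, compact and convex. Then*
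$$\mathrm{vol}_{k-1}(\partial L\cap\operatorname{int}K)\ge\kappa^{k-1}\min_{v\ne0}\mathrm{vol}_{k-1}(X|v^\perp).$$

*Proof.* Translate so that $c=0$. For $x\in X$, the segment $[\kappa x,x]$ lies in $\operatorname{int}K$, starts in $\operatorname{int}L$ and ends outside $L$. It therefore meets $\Sigma=\partial L\cap\operatorname{int}K$.

Let $\Theta$ be the set of unit vectors $\omega$ whose ray meets $X$, and let $\rho(\omega)=\max\{r:r\omega\in X\}$. Radial projection to the unit sphere has Jacobian at most $\|x\|^{1-k}$ at $x$, so
$$\mathrm{vol}_{k-1}(\Sigma)\ge\kappa^{k-1}\int_\Theta\rho^{k-1}.$$
Let $v$ maximize $\rho$, and let $W=\operatorname{conv}(X\cup\{0\})$. By the cone inequality,
$$\int_\Theta\rho^{k-1}\ge\frac1{\rho(v)}\int_\Theta\rho^k=\frac{k\,\mathrm{vol}_k(W)}{\rho(v)}\ge\mathrm{vol}_{k-1}(W|v^\perp)\ge\mathrm{vol}_{k-1}(X|v^\perp).\qquad\square$$

**Proposition 3.4.** *Let $K\subset\mathbb R^m$, $1\le m\le d$, be a convex body with $0\in\operatorname{int}K$. Cut it successively with finitely many halfspaces that contain $0$ in their interiors. Let $T$ be the total $\mathrm{vol}_{m-1}$ of the faces plus the surface area of the last piece. Then $T\gtrsim A(K)$.*

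*Proof.* Write $A=A(K)$. If $m=1$, then $T\ge2$ and $A=1$, so assume $m\ge2$. If the last piece is $\frac12$-large, then $T\ge2^{1-m}\mathrm{vol}_{m-1}(\partial K)\ge2^{1-m}A$.

Otherwise, consider the first cut after which the kept piece is not $\frac12$-large. Before this cut, the piece contains a half-size homothet $K'$ of $K$. One closed side of the cut contains at least half the width of $K'$, and so contains $(s+K')/2$ for some $s\in K'$. Let $L$ be the part of the piece on that side. Then $L$ is $\frac14$-large, and $\Sigma=\partial L\cap\operatorname{int}K$ satisfies $\mathrm{vol}_{m-1}(\Sigma)\le T$.

A *depth function* is a nonconstant affine function $\varphi$ with $\min_K\varphi=0$. By separation, every $x\in K\setminus L$ has a depth function with $\varphi(x)\le\min_L\varphi$. Call a compact set $S\subseteq K$ containing $0$ *$\lambda$-exposed* if some depth function satisfies
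$$\max_S\varphi\le\lambda\min_L\varphi.$$

The set $K\cap E_0=\{0\}$ is $\theta_0^{-1}$-exposed. Indeed, if $L$ is the discarded part, then $0\notin L$. If $L$ is the kept part, then it is not $\frac12$-large, so it misses a point of $K^*$, and the depth inequality applies.

We now prove the following claim for $k=1,\dots,m$.

*Claim. Suppose $K\cap E_{k-1}$ is $O(1)$-exposed. Then either $T\gtrsim A$, or $k<m$ and $K\cap E_k$ is $O(1)$-exposed.*

Applying the claim at most $m$ times proves the proposition.

**Step 1: $Z=\operatorname{conv}(B_1\cup\dots\cup B_k)$ is $O(1)$-exposed.** Let $x\in B_i$ with $i\le k$. The body $D=K^\circ\cap E_{i-1}^\perp$ is the polar, inside $E_{i-1}^\perp$, of the projection of $K$ onto that subspace. Its centroid $c$ satisfies $\langle c,x\rangle=0$. For $y\in D$ we have $c-(y-c)/d\in D$, and hence $\langle y,-x/d\rangle\le1$.

So some $x'\in K$ has the same projection as $-x/d$. This gives
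$$\frac{x+dx'}{d+1}\in K\cap E_{i-1}\subseteq K\cap E_{k-1}.$$
Therefore $\max_Z\varphi\le(d+1)\max_{K\cap E_{k-1}}\varphi$ for every depth function $\varphi$.

**Step 2: a set outside $L$ with large projections.** Let $\varphi$ witness that $Z$ is $\lambda$-exposed, where $1\le\lambda\lesssim1$. Then $\delta=\min_L\varphi$ is positive, since $\varphi(0)>0$. Choose $a\in\operatorname{int}K$ with $\varphi(a)\le\delta/2$, and set
$$\theta=\frac1{2\lambda},\qquad X=(1-\theta)a+\theta Z.$$
We have $X\subseteq\operatorname{int}K$ and $\varphi<\delta$ on $X$, so $X$ misses $L$. The vectors $u_1,\dots,u_k$ are orthogonal. Thus every unit vector $v\in E_k$ has a component of size at least $1/\sqrt d$ along one of them, and $\mathrm{vol}_{m-1}(X|v^\perp)\gtrsim A$.

Let $\pi$ be the projection onto $E_k^\perp$. Write $X_z=X\cap\pi^{-1}z$, and similarly for other sets. Fix $z\in\pi(X^*)$. The slice $X_z$ contains a $\theta_0$-deep point of $X$, so it contains a translate of $\theta_0X_{z'}$ for every $z'\in\pi X$. Fubini's theorem gives
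$$\mathrm{vol}_{k-1}(X_z|v^\perp)\gtrsim\frac{A}{\mathrm{vol}_{m-k}(\pi X)}\qquad\text{for all unit }v\in E_k.\tag{3}$$

**Step 3: two cases.** Suppose first that $L_z$ is $\frac14$-large in $K_z$ for every $z\in\pi(X^*)$. This always holds when $k=m$. Lemma 3.3, applied in the flat $\pi^{-1}z$, shows that $\mathrm{vol}_{k-1}(\Sigma_z)$ is at least a constant times the right side of (3). Integrating over $\pi(X^*)$ with the coarea inequality gives $T\gtrsim A$.

Otherwise $k<m$, and for some $x_1\in X^*$ and $z=\pi x_1$, the body $L$ misses a point of the core of $K_z$. Some depth function $\psi$ then satisfies $\max_{K_z}\psi\le\theta_0^{-1}\min_L\psi$. Since $x_1$ is $\theta_0$-deep in $X$ and $(1-\theta)a\in X$, we can write $x_1=(1-\theta_0\theta)a'$ with $a'\in K$. For every $s\in K\cap E_k$, it follows that $x_1+\theta_0\theta s\in K_z$, and so
$$\theta_0\theta\,\psi(s)\le\psi(x_1+\theta_0\theta s)\le\theta_0^{-1}\min_L\psi.$$
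Thus $K\cap E_k$ is $O(1)$-exposed. $\square$

### 3.2 Cost Analysis of Algorithm 1

**Proof of Theorem 3.1.** The cuts with normals $\pm e_1,\dots,\pm e_d$ leave a piece inside $\Omega\subseteq\beta P$. It remains to bound the cost of each iteration $k$. Let $K$ be the piece at its start, and put
$$m=d-k+1,\qquad\Omega_k=\sum_{j<k}[-e_j,e_j],\qquad a_k=b_1\cdots b_{k-1}A_k.$$

**The iteration costs $O(a_k)$.** The earlier cuts ensure $K\subseteq\Omega_k+V_k$. For $z\in\Omega_k$, the point $-z/\beta$ lies in $K\cap u^\perp$ by (2). The homothety with this center and ratio $1/(\beta+1)$ maps $K\cap u^\perp\cap(z+V_k)$ into $K\cap u^\perp\cap V_k$. Integrating over $z$ gives $\mathrm{area}(K\cap u^\perp)\lesssim a_k$.

Now consider a section of $K$ orthogonal to $u$ through a point $s\in P$. The homothety with center $-s/d\in P$ and ratio $1/(d+1)$ maps it into $K\cap u^\perp$. So all such sections have area $O(a_k)$.

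In particular, the first two cuts cost $O(a_k)$. They leave a piece of volume $O(a_kb_k)$, because $P$ has width at most $b_k$ in direction $u$. This piece contains $P$, so its width in direction $e_k$ is at least $b_k$. By the cone inequality, the last two cuts also cost $O(a_k)$.

**Every complete sequence costs $\gtrsim a_k$.** Fix a complete sequence for $Q$, of cost $T_0$. For $z\in\Omega_k/(2\beta)$ we have $2z\in P$, so $z\in\operatorname{int}P$. Since $K\subseteq4dQ$, the $m$-dimensional body
$$K^z=z+\tfrac1{8d}(K\cap V_k)$$
lies in $Q$. Restrict the sequence to $K^z$, ignoring hyperplanes that miss the flat $z+V_k$. The new faces lie in the old ones, and the last piece lies in $P\cap(z+V_k)$.

Apply Proposition 3.4 with origin $z$, and use monotonicity of surface area. The slices of the original faces and of $\partial P$ by $z+V_k$ then have total $\mathrm{vol}_{m-1}$ at least a constant times $A_k$. Integrating over $z$ with the coarea inequality gives $T_0+\mathrm{area}(\partial P)\gtrsim a_k$. By (1), $a_k\lesssim\mathrm{OPT}$. $\square$

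## 4 Finishing: Ordering the Facets

In this section we show that, after roughing, cuts along the facets suffice.

**Theorem 4.1.** *Let $K$ be a convex body with $P\subseteq K\subseteq Q\cap\beta P$. Cutting $K$ along the facets of $P$, in the order given by Algorithm 2, costs $\lesssim\mathrm{OPT}$.*

We present the algorithm, collect the properties of zones in Section 4.1, bound the algorithm's cost in Section 4.2, and prove the matching lower bound in Section 4.3.

**Extra notation.** The gauge of a convex body $K\supseteq P$ is $p_K(x)=\max_{z\in K^\circ}\langle z,x\rangle$. Write $p=p_P$ and $q=p_Q$. Every cut has the form $\{x:\langle y,x\rangle\le1\}$ with $y\in P^\circ\setminus\{0\}$, and we identify it with $y$. Making this cut replaces $p_K$ by $\max(p_K,\langle y,\cdot\rangle)$. Let $Y$ be the set of the $n$ facet cuts.

For $y\in P^\circ$ and $t\ge0$, define the *gap* and the *zone*
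$$g_y(x)=p(x)-\langle y,x\rangle,\qquad S(y,t)=\{x\in P:g_y(x)\le t\}.$$
The gap is nonnegative, convex and positively homogeneous. Hence zones are convex, and
$$|S(y,\lambda t)|\le\lambda^d|S(y,t)|\qquad(\lambda\ge1).\tag{4}$$
For $y\in Y$, the zone $S(y,0)$ is the pyramid with apex $0$ over the facet.

Set $M=4d+4$ and $R=M^2$. Let $J\ge1$ be the least integer such that $|S(y,R^{-J})|\le2|S(y,0)|$ for all $y\in Y$. Put $t_j=R^{j-J}$ for $0\le j\le J$. The pyramid $S(y,0)$ has height $1/\|y\|$, so
$$\sum_{y\in Y}\|y\|\,|S(y,t_0)|\le\tfrac2d\,\mathrm{area}(\partial P).\tag{5}$$

**Algorithm.** We thin out the facets from the finest precision to the coarsest. Vectors in $Q^\circ$ act as cuts that have already been made for free.

> **Algorithm 2: Finishing**
>
> Set $Y_{-1}=Y$. For each level $j=0,\dots,J$:
>
> 1. Set $Y_j=\emptyset$, and scan $Y_{j-1}$ in nonincreasing order of $|S(y,t_j)|$.
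> 2. If the core $S(y,t_j)^*$ meets $S(z,t_j)$ for some $z\in Q^\circ\cup Y_j$, then *drop* $y$ and call one such $z$ its *heir*. Otherwise add $y$ to $Y_j$.
>
> Make the cuts dropped at level $J$ first, then those dropped at level $J-1$, and so on down to level $0$.

Every facet is eventually dropped, since $0\in Q^\circ$ and $S(0,t_J)=P$.

### 4.1 Properties of Zones

The first lemma turns the area of a cut into a volume inside $P$.

**Lemma 4.2.** *Apply the cut $y$ to a convex body $K\supseteq P$, and let $\Gamma=\{x\in P:\langle y,x\rangle\ge p_K(x)\}$. The cost is at least $d\|y\||\Gamma|$. If $K\subseteq\beta P$, it is at most $d\beta^d\|y\||\Gamma|$.*

*Proof.* The pyramid with apex $0$ over the face is $\Pi=\{x:p_K(x)\le\langle y,x\rangle\le1\}$, so the cost equals $d\|y\||\Pi|$. We have $\Gamma=\Pi\cap P$. If $K\subseteq\beta P$, then $\Pi/\beta\subseteq\Gamma$. $\square$

**Lemma 4.3 (Engulfing).** *Let $y,z\in P^\circ$. If $S(z,t)$ contains a $\theta$-deep point of $S(y,t)$, then $S(y,t)\subseteq S(z,2t/\theta)$. In particular, if $S(z,t)$ meets $S(y,t)^*$, then $S(y,t)\subseteq S(z,Mt)$.*

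*Proof.* The function $\varphi=t+g_z-g_y$ is affine. It satisfies $\varphi\ge g_z\ge0$ on $S(y,t)$, and it is at most $2t$ at the deep point. Apply the depth inequality. $\square$

Lemma 4.2 weights a cut by $\|y\|$, and these weights vary widely when $P$ is thin. We will often replace one cut by another whose zone contains the same point. The next lemma bounds the total resulting error. Define
$$\Delta(x,t)=\operatorname{diam}\{y\in P^\circ:g_y(x)\le t\}.$$

**Lemma 4.4.** *For every $t>0$, we have $\int_P\Delta(x,t)\,dx\lesssim\sqrt t\,\mathrm{area}(\partial P)$. Consequently,*
$$\sum_{j=0}^J\int_P\Delta(x,Mt_j)\,dx\lesssim\mathrm{area}(\partial P).\tag{6}$$

*Proof.* Let $\rho$ be the distance from $0$ to $\partial P$, so that $p$ is $\rho^{-1}$-Lipschitz. By the centroid property, $P$ has width at most $(d+1)\rho$ in some direction. Hence $|P|\lesssim\rho\,\mathrm{area}(\partial P)$.

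Fix a unit vector $v$ and $r>0$. If $y\in P^\circ$ and $g_y(x)\le t$, then
$$p(x\pm rv)\ge p(x)-t\pm r\langle y,v\rangle.$$
So $\langle y,v\rangle$ is confined to an interval of length $(\delta(x)+2t)/r$, where
$$\delta(x)=p(x+rv)+p(x-rv)-2p(x)\ge0.$$
Along a line parallel to $v$, the integral of $\delta$ equals $r^2$ times the total increase of the slope of $p$. This is at most $2r^2/\rho$. Therefore
$$\int_P\frac{\delta(x)+2t}{r}\,dx\lesssim\Big(\frac r\rho+\frac{t\rho}r\Big)\mathrm{area}(\partial P).$$
Take $r=\rho\sqrt t$ and sum over an orthonormal basis of vectors $v$. Inequality (6) follows by summing a geometric series. $\square$

### 4.2 Upper Bound for Algorithm 2

The algorithm has three invariants at each level $j\ge0$.

* **(I1)** If $y,y'\in Y_j$ and $y$ was scanned after $y'$, then $S(y,t_j)^*$ misses $S(y',t_j)$. In particular, the cores $S(y,t_j)^*$ for $y\in Y_j$ are pairwise disjoint. They also miss $S(z,t_j)$ for every $z\in Q^\circ$, so $p-q>t_j$ on them.
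* **(I2)** If $y$ is dropped with heir $z$, then $S(y,t_j)\subseteq S(z,Mt_j)$. If $z\notin Q^\circ$, then also $|S(z,t_j)|\ge|S(y,t_j)|$.
* **(I3)** The zones $S(z,Mt_j)$ with $z\in Y_j\cup Q^\circ$ cover $P$.

The first two follow from the selection rule and Lemma 4.3. The third follows from (I2) by induction, since the zones $S(y,0)$ for $y\in Y$ cover $P$ and $Mt_{j-1}\le t_j$.

For $y\in Y_0$, let its *level* $\ell(y)$ be the largest $j$ with $y\in Y_j$. Define
$$\sigma_y=|S(y,t_{\ell(y)})|,\qquad C_y=S(y,t_{\ell(y)})^*,\qquad\Lambda=\sum_{y\in Y_1}\|y\|\sigma_y.$$
Note that $|C_y|=2^{-d}\sigma_y$.

**Lemma 4.5.** *In the setting of Theorem 4.1, Algorithm 2 costs $\lesssim\mathrm{area}(\partial P)+\Lambda$.*

*Proof.* Let $y$ be dropped at level $j$. When the cut $y$ is made, all cuts in $Y_j$ have been made. By (I3), the current gauge is at least $p-Mt_j$ on $P$. The set $\Gamma$ of Lemma 4.2 is therefore contained in $S(y,Mt_j)$. By (4), the cut costs $\lesssim\|y\|\sigma_y$ if $j\ge2$, and $\lesssim\|y\||S(y,t_0)|$ if $j\le1$. Sum over $y$ and use (5). $\square$

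### 4.3 Lower Bound for Arbitrary Cutting Sequences

It remains to show that $\Lambda\lesssim\mathrm{OPT}$. Fix the constants
$$\eta=\frac1{2d(2MR)^d},\qquad N=(R/\eta)^d.$$

**Definition 4.6 (Essential facets).** A facet $y\in Y_1$ of level $j$ is *essential* if every zone $S(z,t_{j-1})$ with $z\in P^\circ$ that meets $C_y$ has volume at most $N\sigma_y$.

Here $z$ ranges over all of $P^\circ$, so the definition constrains every cut that a competing sequence might use. We first show that essential facets account for $\Lambda$.

**Lemma 4.7.** $\displaystyle\Lambda\lesssim\mathrm{area}(\partial P)+\sum_{y\text{ essential}}\|y\|\sigma_y.$

*Proof.* Let $y\in Y_1$ be inessential, with level $j$ and witness $z$. By (I3), the centroid of $S(z,Mt_{j-1})$ lies in $S(w,Mt_{j-1})$ for some $w\in Y_{j-1}\cup Q^\circ$. Engulfing gives
$$S(z,t_{j-1})\subseteq S(w,M^2t_{j-1})=S(w,t_j).$$
So $S(w,t_j)$ meets $C_y$ and has volume greater than $N\sigma_y$. By (I1), $w\notin Q^\circ$. Hence $w$ was scanned before $y$ at level $j$. As $y$ was kept, $w$ must have been dropped, and so $\ell(w)=j-1$. We charge $y$ to $w$.

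Let $S'=S(w,Mt_j)$, and let $S''$ be $S'$ scaled by $1-\eta$ about its centroid. Engulfing gives $S(y,t_j)\subseteq S'$. We claim that $C_y$ misses $S''$. Otherwise $S(y,Mt_j)$ contains an $\frac\eta{d+1}$-deep point of $S'$. Lemma 4.3 then gives $S'\subseteq S(y,Rt_j/\eta)$, so $|S'|\le N\sigma_y$ by (4), a contradiction.

All facets charged to $w$ have the same level, so their cores are disjoint subsets of $S'\setminus S''$. Hence
$$\sum_{y\text{ charged to }w}\sigma_y\le2^dd\eta|S'|\le d\eta(2MR)^d\sigma_w=\tfrac12\sigma_w.$$
For $x\in C_y$, both $g_y(x)$ and $g_w(x)$ are at most $Mt_j$, so $\|y\|\le\|w\|+\Delta(x,Mt_j)$. Integrate this over $C_y$ and sum over inessential $y$. By (I1) and (6),
$$\sum_{y\text{ inessential}}\|y\|\sigma_y\le\frac12\sum_{w\in Y_0}\|w\|\sigma_w+O(\mathrm{area}(\partial P))\le\frac\Lambda2+O(\mathrm{area}(\partial P)).$$
The last step uses (5) for the facets of level $0$. Rearranging proves the lemma. $\square$

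Next, we show that essential zones through a common point grow geometrically.

**Lemma 4.8.** *There is $\gamma=\gamma(d)>1$ with the following property. If $y_1,\dots,y_r$ are essential facets of levels $j_1<\dots<j_r$ whose cores $C_{y_s}$ share a point $x$, then $\sigma_{y_r}\gtrsim\gamma^r\sigma_{y_1}$.*

*Proof.* The case $r=1$ is trivial. If $r=2$, then $x\in S(y_1,t_{j_2-1})$, and essentiality of $y_2$ gives $\sigma_{y_1}\le N\sigma_{y_2}$. Assume $r\ge3$.

Follow the heirs of $y_1$. Set $w_{j_1}=y_1$. For $j>j_1$, let $w_j$ be the heir of $w_{j-1}$ if $w_{j-1}$ is a facet dropped at level $j$, and let $w_j=w_{j-1}$ otherwise. Put $W_j=S(w_j,Mt_j)$. By (I2),
$$W_{j-1}\subseteq S(w_{j-1},t_j)\subseteq W_j.\tag{7}$$
Every $W_j$ therefore contains $x$ and has volume at least $\sigma_{y_1}$.

No $w_j$ with $j<j_r$ lies in $Q^\circ$. Indeed, $S(w_j,t_{j_r})$ contains $x\in C_{y_r}$, so this would contradict (I1). Consequently $w_j\in Y_j$ for $j_1\le j<j_r$, and (I2) gives
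$$|S(w_j,t_j)|\ge|S(w_{j-1},t_j)|\ge|W_{j-1}|\qquad(j_1<j<j_r).\tag{8}$$

Let $\mu=1+(2R)^{-d}$. We use the following observation.

$(\ast)$ *Let $j_1<j<j_r$. Suppose $y'\in Y_j\setminus\{w_j\}$ satisfies $S(y',t_j)\subseteq W_{j+1}$ and $|S(y',t_j)|\ge R^{-d}|S(w_j,t_j)|$. Then $|W_{j+1}|\ge\mu|W_{j-1}|$.*

To see this, note that both $S(y',t_j)$ and $S(w_j,t_j)$ lie in $W_{j+1}$. By (I1), the volume of their union is at least the larger volume plus $2^{-d}$ times the smaller. This is at least $\mu|S(w_j,t_j)|$, and (8) completes the argument.

In particular, $(\ast)$ applies whenever $j_1<j<j_r-1$ and $w_{j+1}\ne w_j$. In that case take $y'=w_{j+1}$, which satisfies the volume condition by (4) and (8).

Now let $3\le s\le r-2$ and $j=j_s$. We claim that
$$|W_{j+1}|\ge\mu|W_{j-2}|.\tag{9}$$
If $w_{j-1},w_j,w_{j+1}$ are not all equal, this follows from $(\ast)$ at level $j-1$ or $j$. Otherwise they equal a single facet $w\in Y_{j+1}$, and $w\ne y_s$ because $y_s\notin Y_{j+1}$. By (7), $x\in C_{y_s}\cap S(w,t_j)$. So (I1) forces $y_s$ to have been scanned before $w$ at level $j$, and its zone is at least as large. Engulfing gives $S(y_s,t_j)\subseteq W_j$. Thus $(\ast)$ applies with $y'=y_s$, which proves (9).

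Apply (9) for $s=3,6,9,\dots$ with $s\le r-3$. The intervals $[j_s-2,j_s+1]$ overlap at most in endpoints, so
$$|W_{j_r-2}|\ge\mu^{\lfloor(r-3)/3\rfloor}\sigma_{y_1}.$$
Finally, $x\in W_{j_r-2}\subseteq S(w_{j_r-2},t_{j_r-1})$. Since $y_r$ is essential, $|W_{j_r-2}|\le N\sigma_{y_r}$. Take $\gamma=\mu^{1/3}$. $\square$

We can now charge the essential facets to any competing sequence.

**Lemma 4.9.** $\displaystyle\sum_{y\text{ essential}}\|y\|\sigma_y\lesssim\mathrm{OPT}.$

*Proof.* Fix a complete sequence $z_1,z_2,\dots$ for $Q$. Let $q_i$ be the gauge after $i$ cuts, so that $q_0=q$ and the last gauge is $p$. Put
$$\Gamma_i=\{x\in P:\langle z_i,x\rangle\ge q_{i-1}(x)\}.$$

For an essential facet $y$, write $\tau_y=t_{\ell(y)-1}$. If $x\in C_y$, then $p(x)-q(x)>\tau_y$ by (I1). Since the sequence is complete, there is a first index $i$ with $g_{z_i}(x)\le\tau_y$. Assign the pair $(x,y)$ to this index. Then
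$$g_{z_i}(x)\le\tau_y<p(x)-q_{i-1}(x).\tag{10}$$
Let $n_i(x)$ be the number of facets $y$ for which $(x,y)$ is assigned to $i$. We claim that
$$\int_Pn_i(x)\,dx\lesssim|\Gamma_i|.\tag{11}$$

Write $z=z_i$. By (10), $n_i$ vanishes outside $\Gamma_i$, which handles the points with $n_i(x)=1$. Suppose $n_i(x)=r\ge2$. The corresponding facets have distinct levels by (I1). List them as $y_1,\dots,y_r$ by increasing level, and put $\tau=\tau_{y_r}$.

We have $g_z(x)\le\tau_{y_1}\le\tau/2$. By (10), the concave function $f=\langle z,\cdot\rangle-q_{i-1}$ satisfies $f(x)\ge\tau/2$. On $S(z,\tau/2)$ it satisfies $f\ge-g_z\ge-\tau/2$. Hence
$$\tfrac12\big(x+S(z,\tau/2)\big)\subseteq\Gamma_i.$$
Since $x\in C_{y_r}\cap S(z,R\tau)$, engulfing and (4) give
$$\sigma_{y_r}\le|S(z,MR\tau)|\lesssim|S(z,\tau/2)|\lesssim|\Gamma_i|.$$
On the other hand, $S(z,\tau_{y_1})$ meets $C_{y_1}$ at $x$. By essentiality of $y_1$ and Lemma 4.8,
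$$|S(z,g_z(x))|\le|S(z,\tau_{y_1})|\le N\sigma_{y_1}\lesssim\gamma^{-r}|\Gamma_i|.$$

So every point with $n_i(x)=r$ lies in a zone of $z$ of volume $O(\gamma^{-r}|\Gamma_i|)$. The zones of $z$ are nested, and therefore
$$|\{x:n_i(x)=r\}|\lesssim\gamma^{-r}|\Gamma_i|.$$
As $\sum_rr\gamma^{-r}\lesssim1$, this proves (11).

If $(x,y)$ is assigned to $i$, then $\|y\|\le\|z_i\|+\Delta(x,t_{\ell(y)})$. Integrate over $C_y$ and sum over essential $y$. By (I1), (6) and (11),
$$2^{-d}\sum_{y\text{ essential}}\|y\|\sigma_y\lesssim\sum_i\|z_i\||\Gamma_i|+\mathrm{area}(\partial P).$$
By Lemma 4.2, the sum on the right is at most the cost of the sequence. Take the infimum over complete sequences and use (1). $\square$

**Proof of Theorem 4.1.** Lemmas 4.7 and 4.9, together with (1), give $\Lambda\lesssim\mathrm{OPT}$. The theorem now follows from Lemma 4.5 and (1). $\square$

**Proof of Theorem 1.1.** Run Algorithm 1 and then Algorithm 2. This makes $4d+n$ cuts, including one along every facet, so the sequence is complete. Theorems 3.1 and 4.1 bound its cost, and Appendix A bounds the running time. $\square$

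**Remark 4.10.** The proofs also give a formula for the optimum, valid for every convex stock:
$$\mathrm{OPT}\asymp\mathrm{area}(\partial P)+\sum_{k=1}^da_k+\Lambda.$$
The three terms measure the finished surface, the cost of reaching $P$ inside the stock, and the cost of resolving its facets.

## 5 Conclusion and Future Directions

We have shown that a convex polytope can be cut out of a ball or a convex polytope at a constant times the optimal cost, in polynomial time and in every fixed dimension. Only $4d$ cuts other than facet cuts are needed. Several questions remain.

**Approximation schemes.** Our constant is large even for $d=3$. We do not know whether the planar approximation scheme has an analogue in three dimensions.

**Running time.** The number of levels in Algorithm 2 depends on the bit length of the input. It would be interesting to find a strongly polynomial version, or a near-linear one for $d=3$.

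**Shared facets.** If some facets of $P$ lie on $\partial Q$, inequality (1) can fail. A constant ratio in that case would require removing the additive $\mathrm{area}(\partial P)$ terms from our analysis.

## Appendix A: Implementation

In fixed dimension, the vertices, polar, volume and centroid of a rational polytope can be computed exactly in polynomial time, by enumeration and triangulation.

**A polytope around a ball.** Write the ball as $Q=\{x:\|x\|^2\le2\langle c,x\rangle+s\}$. Here $s>0$, since $0\in\operatorname{int}Q$. Choose integers $j_0\le j_1$ of polynomial magnitude with
$$[-2^{j_0},2^{j_0}]^d\subseteq Q\subseteq[-2^{j_1},2^{j_1}]^d.$$
Let $\widehat Q$ consist of the points of the larger cube that satisfy
$$\pm2^{j+1}x_i-4^j\le2\langle c,x\rangle+s\qquad(1\le i\le d,\ \ j_0\le j\le j_1).$$
The left side is at most $x_i^2$, so $Q\subseteq\widehat Q$.

Conversely, let $x\in\widehat Q$ lie outside the smaller cube, and choose $j$ with $2^j\le\|x\|_\infty<2^{j+1}$. Then $2\langle c,x\rangle+s\ge4^j\ge\|x\|^2/(4d)$. Dividing by $4d$ and using $s>0$ shows that $x/(4d)\in Q$. Hence $\widehat Q\subseteq4dQ$.

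**Algorithm 1.** The algorithm performs a bounded number of polytope computations. The vectors $e_k$ and $u_k$ need not be normalized, so they stay rational. Sections are compared through their squared volumes, which are rational.

**Number of levels.** Let $\varepsilon$ be the smallest positive value of $1-\langle y,v\rangle$ over $y\in Y$ and vertices $v$ of $P$. Every $x\in P$ can be written as $\sum_v\alpha_vv$ with $\alpha_v\ge0$ and $\sum_v\alpha_v=p(x)$. Then $g_y(x)=\sum_v\alpha_v(1-\langle y,v\rangle)$, so
$$S(y,t)\subseteq S(y,0)+(t/\varepsilon)P.$$
The number $\varepsilon$, the inradius of $S(y,0)$ and the diameter of $P$ all have polynomially bounded logarithms. Thus $J$ is polynomial in the input length.

**Algorithm 2.** Each zone $S(y,t_j)$ with $y\in Y$ is a rational polytope with at most $2n$ facets. Testing a core against such a zone is a linear program.

Testing a core against all $z\in Q^\circ$ amounts to asking whether $p-q\le t_j$ somewhere on it. On the cone over a facet of $P$, the function $p-q$ is concave. It therefore suffices to check the vertices $v$ of the intersections of the core with these $n$ cones. The inequality holds at $v$ exactly when $p(v)\le t_j$ or $v/(p(v)-t_j)\notin\operatorname{int}Q$. This can be decided in polynomial time for a polytope or a ball. Heirs are used only in the analysis and need not be computed.
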